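\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{question}{Question}

\begin{document}

\title{The exact growth rate of canonical groups of face 2-coloured spherical triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The canonical group of a face 2-coloured triangulation of the sphere is a finite abelian group whose order counts the spanning arborescences of an associated plane Eulerian digraph. Let $m_t$ be the largest order that occurs for a simple triangulation with $t$ faces of each colour. Blackburn and McCourt asked for the exponential growth rate of $m_t$. We prove that $m_t\le\beta^{t-1}$ and that $(m_t)^{1/t}\to\beta$, where $\beta=1.38135\ldots$ is the Mahler measure of $1+x+y$. A sequence of simple triangulations attains this rate if and only if it converges locally to the triangular lattice.

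The upper bound comes from a general inequality that bounds a weighted count of perfect matchings of a plane graph by a sum of volumes of ideal hyperbolic tetrahedra. To prove it we replace the matchings by operators that commute up to a root of unity.

\bigskip\noindent\textbf{Keywords:} Face 2-coloured spherical triangulation; canonical group; latin bitrade; alternating dimap; perfect matching; dilogarithm.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Throughout, $\cG$ is a triangulation of the sphere whose faces are properly coloured black and white, with $t\ge2$ faces of each colour. Parallel edges are allowed; if there are none, we call $\cG$ \textit{simple}. The vertices of $\cG$ have a proper 3-colouring, whose classes we denote by $R$, $C$ and $S$. Euler's formula gives $|R|+|C|+|S|=t+2$.

Take one generator for each vertex and impose the relation $r+c+s=0$ whenever $r,c,s$ are the vertices of a white face. The resulting abelian group $\cA_W$ has the form $\bZ\oplus\bZ\oplus\cC$ with $\cC$ finite, and the black faces give an isomorphic group \cite{BM}. The group $\cC$ is the \textit{canonical group} of $\cG$. Write $m_t$ for the maximum of $|\cC|$ over the simple triangulations with $t$ faces of each colour.

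\begin{question}[Blackburn \& McCourt, \cite{BM}]
Determine $\limsup_{t\to\infty}(m_t)^{1/t}$.
\end{question}

Upper bounds of $6^{1/3}$, $e^{1/e}$ and $6^{1/5}=1.430\ldots$ are due, respectively, to Cavenagh and Wanless \cite{CW}, Dr\'apal and Kepka \cite{DK} and McCourt \cite{McC}. From below, Blackburn and McCourt obtained $1.201$, and Grubman and Wanless \cite{GW} obtained $5123^{1/30}=1.329\ldots$. A lower bound of $(27/2)^{1/8}=1.3845\ldots$ is stated in \cite{McC}, but it is incorrect; we locate the error in Section~\ref{sec:lower}.

We answer the question. Let
$$\Lambda(\theta)=-\int_0^\theta\ln|2\sin u|\,du$$
be the Lobachevsky function, and put
$$\beta=\exp\left(\frac{3\Lambda(\pi/3)}{\pi}\right)=1.38135\ldots.$$
We prove that
$$\boxed{\;m_t\le\beta^{\,t-1}\qquad\text{and}\qquad\lim_{t\to\infty}(m_t)^{1/t}=\beta.\;}$$
In Section~\ref{sec:upper} we show that every $\cG$, simple or not, satisfies
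$$\ln|\cC|\le\frac{t-1}{\pi}\sum_{I\in\{R,C,S\}}\Lambda\left(\pi\,\frac{|I|-1}{t-1}\right)\le(t-1)\ln\beta$$
(Theorem~\ref{thm:upper}). We also show that, for simple $\cG$, the bound $\beta^{t-1}$ may be multiplied by $0.995$ for each vertex whose degree is not six (Theorem~\ref{thm:stability}). In Section~\ref{sec:lower} we prove that $|\cC|^{1/t}\to\beta$ along a sequence of simple triangulations exactly when the sequence converges locally to the triangular lattice (Theorem~\ref{thm:extremal}), and we deduce the value of the limit (Theorem~\ref{thm:limit}).

The main work is in the upper bound. We estimate a sum over perfect matchings by replacing its terms with symmetric operators $U_M$ that depend on an integer $N$. Planarity forces the identity $(\sum U_M)^N=\sum U_M^N$, and the right-hand side can be estimated one white face at a time. Section~\ref{sec:background} supplies the background and the reduction to perfect matchings.

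\section{Background and motivation}
\label{sec:background}

\subsection{Spherical latin bitrades and dissections}
\label{sec:bitrades}

If $\cG$ is simple, its white faces and its black faces, read as (row, column, symbol) triples, are two partial latin squares. Together they form a \textit{spherical latin bitrade} of size $t$, and every spherical latin bitrade arises in this way \cite{CL}. Each of the two partial latin squares embeds in the Cayley table of $\cC$ \cite{CW,DHK,BM}. So $m_t$ bounds the size of the group needed to accommodate such a bitrade.

The subject goes back to Tutte's work \cite{Tutte} on dissections of an equilateral triangle into equilateral triangles. Suppose that a triangle of side $n$ is dissected into $t\ge2$ pieces whose sides are integers with greatest common divisor $1$. We recall the associated triangulation $\cG$ (see \cite{Tutte,Dra,DHK}). The sides of the pieces make up maximal straight segments. Wherever six pieces meet, cut the two non-horizontal segments. Every corner of a piece, other than the three outer corners, now lies at a \textit{junction}, where two segments end on the same side of a third. The vertices of $\cG$ are the segments, its black faces are the $t$ pieces, and its white faces are the junctions together with the outer triangle.

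Use barycentric coordinates that sum to $n$. Along each segment one coordinate is a constant integer. These constants sum to $n$ at a junction, to $0$ on the outer triangle, and to $n\pm\ell$ on a piece of side $\ell$. They therefore define a homomorphism $\cA_W\to\bZ_n$ under which the vertex sums of the black faces map onto a generating set. These sums are torsion elements of $\cA_W$, as the proof of Lemma~\ref{lem:matchings} shows. Hence
\begin{equation}
\label{eq:dissection}
n\le|\cC|.
\end{equation}
Upper bounds on $m_t$ thus lead to lower bounds on the number of pieces. Dissections with $O(\ln n)$ pieces were constructed by Szabados \cite{Sza}.

\subsection{Directed Eulerian spherical embeddings}
\label{sec:digraphs}

Each edge of $\cG$ between $C$ and $S$ lies in one black face and one white face. Draw an arc across it, from the vertex of $R$ in the black face to the vertex of $R$ in the white face. This gives a connected Eulerian digraph $D_R$ with vertex set $R$ and $t$ arcs, in which the out-degree $d_v$ of $v$ is half its degree in $\cG$. Incoming and outgoing arcs alternate around each vertex. Such an embedded digraph is called a \textit{directed Eulerian spherical embedding}, or a \textit{plane alternating dimap}, and each one is $D_R$ for some $\cG$ \cite{Tutte}.

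Fix a root in $R$, and let $L'$ be the Laplacian of $D_R$ (out-degree matrix minus adjacency matrix) with the row and column of the root deleted. The group $\cC$ is isomorphic to the sand-pile group of $D_R$ \cite{BM,McC}. In particular
\begin{equation}
\label{eq:laplacian}
|\cC|=\det L',
\end{equation}
and this is the number of spanning arborescences of $D_R$ with the given root. The same number is the normalised volume of the root polytope of the plane dual of $D_R$, and, up to sign, the leading coefficient of the Alexander polynomial of the associated special alternating link \cite{KM}. Our results therefore also give the maximal growth rates of these quantities.

\subsection{Canonical groups and perfect matchings}
\label{sec:matchings}

An \textit{angled graph} is a finite plane bipartite graph $\Gamma$, with parts $X$ and $Y$ and possibly with parallel edges, together with a number $\theta_e>0$ for each edge $e$, subject to the following conditions.
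\begin{enumerate}[(i)]
\item Every $w\in X$ has degree three, and the numbers $\theta_e$ on its edges sum to $\pi$. The corner between two edges at $w$ is given the \textit{angle} $\theta_e$, where $e$ is the third edge at $w$.
\item Every bounded face is an open disc, and the angles of its corners at vertices of $X$ sum to $\pi$.
\end{enumerate}
Nothing is required at the vertices of $Y$. The model for this definition is a tiling by triangles that meet at T-junctions, as in the T-graphs of Kenyon and Sheffield \cite{KS}. There $X$ is the set of triangles and $Y$ is the set of segments.

Fix a white face $w_0$ of $\cG$, let $Y_0=\{r_0,c_0,s_0\}$ be its vertex set, and place the point at infinity inside $w_0$. Put a new vertex inside each of the other white faces, and join it to the three vertices of that face. The new edges form a plane bipartite graph $\Gamma(\cG)$, in which $X$ is the set of $t-1$ new vertices and $Y=R\cup C\cup S$. The vertices of $Y_0$ lie on its unbounded face.

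Choose positive numbers $\theta_R,\theta_C,\theta_S$ with sum $\pi$, and put $\theta_e=\theta_I$ when $e$ has an end in the class $I$. A bounded face of $\Gamma(\cG)$ is an open disc, made up of one black face of $\cG$ and a third of the white face across each of its edges. Its three corners at vertices of $X$ have angles $\theta_R$, $\theta_C$ and $\theta_S$. So $\Gamma(\cG)$ is an angled graph.

The following observation is known (compare \cite{CW}).

\begin{lemma}
\label{lem:matchings}
The order of $\cC$ is at most the number of perfect matchings of $\Gamma(\cG)-Y_0$.
\end{lemma}

\begin{proof}
Sending each vertex to the basis vector of its colour defines a homomorphism $\cA_W\to\bZ^3/\langle(1,1,1)\rangle\cong\bZ^2$. As $r_0+c_0+s_0=0$, it restricts to an isomorphism on $\langle r_0,c_0,s_0\rangle$. Its kernel is therefore a complement to this subgroup. Since $\cA_W$ has rank two, the kernel is the torsion subgroup $\cC$; note that it contains the vertex sum of every black face.

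Thus $\cC\cong\cA_W/\langle r_0,c_0,s_0\rangle$. This quotient is presented by the $(t-1)\times(t-1)$ biadjacency matrix of $\Gamma(\cG)-Y_0$. Its order is the absolute value of the determinant of that matrix, which is at most the permanent.
\end{proof}

\subsection{The Lobachevsky function}

We use the following facts, for which see \cite{Mil,Zag}. The function $\Lambda$ is continuous, odd and $\pi$-periodic, and $\Lambda(2\theta)=2\Lambda(\theta)+2\Lambda(\theta+\pi/2)$. In particular
\begin{equation}
\label{eq:duplication}
2\Lambda(\pi/6)+\Lambda(2\pi/3)=2\Lambda(\pi/3).
\end{equation}
For non-negative $\theta_1,\theta_2,\theta_3$ with sum $\pi$, the quantity
$$\vol(\theta_1,\theta_2,\theta_3)=\Lambda(\theta_1)+\Lambda(\theta_2)+\Lambda(\theta_3)$$
is the volume of the ideal hyperbolic tetrahedron with these dihedral angles. Its maximum, $\pi\ln\beta$, is attained when the angles are equal. If $\im\zeta>0$ and the triangle with vertices $0,1,\zeta$ has angles $\theta_1,\theta_2,\theta_3$, then
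\begin{equation}
\label{eq:kummer}
\im\Li_2(\zeta)+\arg(1-\zeta)\ln|\zeta|=\vol(\theta_1,\theta_2,\theta_3),
\end{equation}
where $\Li_2$ is the principal branch of the dilogarithm. Finally, Smyth \cite{Smy} showed that $\ln\beta$ is the mean of $\ln|1+x+y|$ over the torus $|x|=|y|=1$.

\section{The upper bound}
\label{sec:upper}

Let $\Gamma$ be any angled graph, and let $Y_0\subseteq Y$ be a set of vertices on the boundary of its unbounded face. Write $\cM$ for the set of perfect matchings of $\Gamma-Y_0$, and $M(w)$ for the edge of $M\in\cM$ at $w\in X$.

For $w\in X$, list its edges anticlockwise as $e_1,e_2,e_3$, and abbreviate $\theta_j=\theta_{e_j}$ and $p_j=\theta_j/\pi$. We give these edges the weights
\begin{equation}
\label{eq:weights}
\lambda_{e_j}=\frac{\sin\theta_j}{(\sin\theta_1)^{p_1}(\sin\theta_2)^{p_2}(\sin\theta_3)^{p_3}}.
\end{equation}
Our aim is the inequality
$$\sum_{M\in\cM}\prod_{e\in M}\lambda_e\le\exp\Bigg(\frac1\pi\sum_{e\in E(\Gamma)}\Lambda(\theta_e)\Bigg).$$
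The right-hand side has the form of the exact asymptotic formulae of Cohn, Kenyon and Propp \cite{CKP} for the hexagonal lattice and of Kenyon \cite{Ken} for isoradial graphs.

Several ingredients of the proof have precedents. Dimer variables that commute up to a power of $q$ were introduced by Goncharov and Kenyon \cite{GK}, and Douglas, Kenyon, Ovenhouse, Panitch and Tata \cite{DKOPT} study a quantum dimer model in which each cycle of a pair of matchings has weight $q+q^{-1}$. Lemma~\ref{lem:frobenius} is an analogue of the Frobenius property of quantum determinants at roots of unity \cite{PW}. The function in Lemma~\ref{lem:test} is modelled on the leading asymptotics of Faddeev's quantum dilogarithm \cite{Fad}, twisted by angles as in Andersen and Kashaev \cite{AK}. No result from these papers is needed below.

We begin by attaching to the edges at $w$ the vectors
\begin{equation}
\label{eq:vectors}
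\xi_{e_1}=(1-p_1,\,-p_2),\qquad\xi_{e_2}=(-p_1,\,1-p_2),\qquad\xi_{e_3}=(-p_1,\,-p_2).
\end{equation}
With subscripts modulo three, $\det(\xi_{e_j},\xi_{e_{j+1}})=p_{j+2}$. This is the angle of the corner between $e_j$ and $e_{j+1}$, divided by $\pi$. For $M,M'\in\cM$ put
$$\omega(M,M')=\sum_{w\in X}\det\big(\xi_{M(w)},\xi_{M'(w)}\big).$$
Direct the edges of $M$ from $X$ to $Y$ and those of $M'$ from $Y$ to $X$. The symmetric difference $M\sd M'$ then becomes a disjoint union of directed cycles, which we call the \textit{cycles of the ordered pair} $(M,M')$.

\begin{lemma}
\label{lem:cycles}
The number $\omega(M,M')$ is the number of anticlockwise cycles of $(M,M')$ minus the number of clockwise cycles.
\end{lemma}

\begin{proof}
A vertex $w$ on none of the cycles contributes $0$. Exchanging $M$ and $M'$ reverses every cycle and negates every determinant. So it suffices to show that the vertices of an anticlockwise cycle $\gamma$ contribute $1$ in total.

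For $w\in X$ on $\gamma$, let $\pi a_w$ be the sum of the angles at $w$ that lie inside $\gamma$. These are the corners met in turning anticlockwise from $M(w)$ to $M'(w)$. If the third edge at $w$ is outside $\gamma$, then $w$ contributes $a_w$. If it is inside, then $M(w)$ immediately follows $M'(w)$, across a corner of angle $\pi(1-a_w)$, and $w$ contributes $a_w-1$. The total contribution is therefore $\sum_wa_w-j$, where $j$ is the number of vertices of the second kind.

No vertex of $Y_0$ is strictly inside $\gamma$, so $M$ matches the vertices strictly inside $\gamma$ among themselves. Say there are $k$ of them in $X$ and $k$ in $Y$. Counting edges by their ends in $X$, there are $3k+j$ edges inside $\gamma$. By Euler's formula the number of faces inside $\gamma$ is $1+(3k+j)-2k=1+k+j$. Each of these faces has angle sum $\pi$, so their number is also $k+\sum_wa_w$. Hence $\sum_wa_w-j=1$.
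\end{proof}

Next we define the operators. Let $\cE$ be the space of entire functions $g$ such that $e^{a\re z}g(z)$ is bounded on every horizontal strip, for every real $a$. We give $\cE$ the inner product of $L^2(\bR)$. Fix an integer $N\ge2$ and put $h=2\pi/N$. For $\xi=(a,b)\in\bR^2$ define $U(\xi)\colon\cE\to\cE$ by
$$\big(U(\xi)g\big)(z)=e^{a(z+ihb/2)}\,g(z+ihb).$$
Direct substitution gives
\begin{equation}
\label{eq:weyl}
U(\xi)U(\eta)=e^{-ih\det(\xi,\eta)/2}\,U(\xi+\eta).
\end{equation}
Each $U(\xi)$ is symmetric. Indeed, writing $g^*(z)=\overline{g(\bar z)}$ and shifting the contour by $-ihb$, we have
\begin{align*}
\langle U(\xi)f,g\rangle&=\int_\bR e^{a(x+ihb/2)}f(x+ihb)\,g^*(x)\,dx\\
&=\int_\bR f(x)\,e^{a(x-ihb/2)}g^*(x-ihb)\,dx=\langle f,U(\xi)g\rangle.
\end{align*}
Consequently
\begin{equation}
\label{eq:expectation}
\langle U(\xi)g,g\rangle=\|U(\xi/2)g\|^2=\int_\bR e^{ax}\,\big|g(x+i\pi b/N)\big|^2\,dx.
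\end{equation}

Take the algebraic tensor product of copies of $\cE$, one for each $w\in X$, with the product inner product. On this space define the symmetric operators
$$U_M=\bigotimes_{w\in X}U\big(\xi_{M(w)}\big)\qquad(M\in\cM).$$
By (\ref{eq:weyl}),
\begin{equation}
\label{eq:product}
U_MU_{M'}=e^{-ih\omega(M,M')/2}\bigotimes_{w\in X}U\big(\xi_{M(w)}+\xi_{M'(w)}\big).
\end{equation}
The tensor product on the right depends only on the union of $M$ and $M'$, counted with multiplicity.

\begin{lemma}
\label{lem:frobenius}
We have $\displaystyle\Big(\sum_{M\in\cM}U_M\Big)^N=\sum_{M\in\cM}U_M^N$.
\end{lemma}

\begin{proof}
Call $\cF\subseteq\cM$ \textit{closed} if $M\sd\gamma\in\cF$ whenever $M,M'\in\cF$ and $\gamma$ is a cycle of $M\sd M'$. The set $\cM$ is closed. We prove the identity for every closed $\cF$, by induction on $|\cF|$. It is trivial if $|\cF|\le1$.

Otherwise, let $H$ be the plane graph formed by the edges that belong to some but not all members of $\cF$. Choose an edge $e$ on the boundary of the unbounded face of $H$. Let $\cF_1$ consist of the members of $\cF$ that contain $e$, and $\cF_0$ of the others. Both sets are nonempty and closed. Put $Z_i=\sum_{M\in\cF_i}U_M$.

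Let $(M,M')\in\cF_1\times\cF_0$, and let $\gamma$ be the cycle of this pair that passes through $e$. It traverses $e$ from $X$ to $Y$. It also lies in $H$, so the side of $e$ that faces the unbounded face of $H$ is outside $\gamma$. The orientation of $\gamma$ is therefore the same for all pairs in $\cF_1\times\cF_0$. Put $\varepsilon=1$ if it is anticlockwise, and $\varepsilon=-1$ otherwise.

Set $K=M'\sd\gamma$ and $K'=M\sd\gamma$. The map $(M,M')\mapsto(K,K')$ is an involution of $\cF_1\times\cF_0$ that preserves the union of the two matchings, with multiplicity. The cycles of $(K',K)$ are those of $(M,M')$, with $\gamma$ alone reversed. By Lemma~\ref{lem:cycles}, $\omega(M,M')=\omega(K',K)+2\varepsilon$. So (\ref{eq:product}) gives $U_MU_{M'}=e^{-ih\varepsilon}U_{K'}U_K$. Summing over all pairs,
$$Z_1Z_0=qZ_0Z_1,\qquad\text{where }q=e^{-2\pi i\varepsilon/N}.$$
By the $q$-binomial theorem, $(Z_0+Z_1)^N=\sum_k\binom Nk_qZ_0^kZ_1^{N-k}$. As $q$ is a primitive $N$th root of unity, the Gaussian coefficients with $0<k<N$ vanish. Hence $(Z_0+Z_1)^N=Z_0^N+Z_1^N$, and the induction hypothesis completes the proof.
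\end{proof}

The next lemma concerns a single vertex of $X$. Recall that the operators $U(\xi)$ depend on $N$.

\begin{lemma}
\label{lem:test}
Let $\theta_1,\theta_2,\theta_3>0$ have sum $\pi$, and let $\lambda_j=\lambda_{e_j}$ and $\xi_j=\xi_{e_j}$ be given by (\ref{eq:weights}) and (\ref{eq:vectors}). There are unit vectors $g_N\in\cE$ such that, for $j=1,2,3$,
\begin{align*}
\liminf_{N\to\infty}\,\langle U(\xi_j)g_N,g_N\rangle&\ge\lambda_j,\\
\limsup_{N\to\infty}\,\frac1N\ln\langle U(N\xi_j)g_N,g_N\rangle&\le\frac1\pi\vol(\theta_1,\theta_2,\theta_3).
\end{align*}
\end{lemma}

\begin{proof}
Extend $\Li_2$ continuously from the open upper half-plane to its boundary. For $x\in\bR$ and $0\le y\le\pi$ put
$$u(x,y)=\frac1\pi\im\Li_2(e^{x+iy}).$$
The derivative of $\Li_2(e^z)$ is $-\ln(1-e^z)$. So, for $0<y<\pi$,
\begin{equation}
\label{eq:gradient}
\pi u_x=-\arg(1-e^{x+iy}),\qquad\pi u_y=-\ln|1-e^{x+iy}|.
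\end{equation}
Thus $\pi u_x$ is the angle at $1$ in the triangle with vertices $0,1,e^{x+iy}$. Since $u\to0$ as $x\to-\infty$, it follows that $u\ge0$ and that
\begin{equation}
\label{eq:boundary}
u(x,0)=\max(x,0),\qquad u(x,\pi)=0.
\end{equation}

On the strip $-\theta_2\le\im z\le\pi-\theta_2$ define
$$f(z)=\exp\left(\frac N2\Big(p_1z+\frac i\pi\Li_2\big(e^{z+i\theta_2}\big)\Big)-\frac{z^2}2\right).$$
This function is continuous on the strip and holomorphic in its interior, and
$$|f(x+iy)|^2=\exp\Big(N\big(p_1x-u(x,\theta_2+y)\big)-x^2+y^2\Big).$$
In particular $f$ decays like a Gaussian, uniformly in the strip. For $\xi=(a,b)$ write
$$J(\xi)=\int_\bR e^{ax}\,|f(x+i\pi b/N)|^2\,dx,$$
as in (\ref{eq:expectation}). We estimate the seven numbers $J(N\xi_j)$, $J(0)$ and $J(\xi_j)$. Each is an integral over a line in the closed strip.

For $\xi_j=(a,b)$ we have
$$J(N\xi_j)=\int_\bR\exp\Big(N\big((a+p_1)x-u(x,\theta_2+\pi b)\big)-x^2+\pi^2b^2\Big)\,dx.$$
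By (\ref{eq:boundary}), the coefficient of $N$ is $x-\max(x,0)$ for $j=1$, is $0$ for $j=2$, and is $-\max(x,0)$ for $j=3$. It is never positive, so
\begin{equation}
\label{eq:JN}
J(N\xi_j)\le\sqrt\pi\,e^{\pi^2}.
\end{equation}

Next, $J(0)=\int_\bR e^{N\varphi(x)-x^2}dx$, where $\varphi(x)=p_1x-u(x,\theta_2)$. The angle $\pi u_x(x,\theta_2)$ increases strictly from $0$ to $\pi-\theta_2$, so $\varphi$ is strictly concave. Its maximum is at the point $x_0$ where this angle equals $\theta_1$. With $\zeta=e^{x_0+i\theta_2}$, the triangle with vertices $0,1,\zeta$ has angles $\theta_2,\theta_1,\theta_3$ at these vertices. Hence
$$|\zeta|=\frac{\sin\theta_1}{\sin\theta_3},\qquad|1-\zeta|=\frac{\sin\theta_2}{\sin\theta_3},$$
and (\ref{eq:kummer}) gives $\varphi(x_0)=-\vol(\theta_1,\theta_2,\theta_3)/\pi$. By Laplace's method,
\begin{equation}
\label{eq:J0}
\lim_{N\to\infty}\frac1N\ln J(0)=-\frac1\pi\vol(\theta_1,\theta_2,\theta_3),
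\end{equation}
and the probability measures $d\mu_N=e^{N\varphi(x)-x^2}dx/J(0)$ concentrate at $x_0$.

Finally, for $\xi_j=(a,b)$,
$$\frac{J(\xi_j)}{J(0)}=\int_\bR\exp\left(ax-N\Big(u\big(x,\theta_2+\tfrac{\pi b}N\big)-u(x,\theta_2)\Big)+\frac{\pi^2b^2}{N^2}\right)d\mu_N(x).$$
The integrand is positive. By (\ref{eq:gradient}) it converges to $e^{ax}|1-e^{x+i\theta_2}|^b$, uniformly near $x_0$. Therefore
\begin{equation}
\label{eq:J1}
\liminf_{N\to\infty}\frac{J(\xi_j)}{J(0)}\ge|\zeta|^a|1-\zeta|^b=\lambda_j.
\end{equation}

It remains to replace $f$ by a member of $\cE$. Fix $N$. For $\delta>0$ let $\kappa_\delta(z)=e^{-z^2/\delta^2}/(\delta\sqrt\pi)$ and $f_\delta(z)=\int_\bR f(s)\kappa_\delta(z-s)\,ds$. Then $f_\delta\in\cE$, because $f$ has Gaussian decay. By Cauchy's theorem,
$$f_\delta(x+iy)=\int_\bR f(s+iy)\,\kappa_\delta(x-s)\,ds\qquad(-\theta_2\le y\le\pi-\theta_2).$$
So, as $\delta\to0$, $f_\delta$ converges to $f$ in $L^2(e^{ax}dx)$ on each line of the closed strip, for every $a$. Choose $\delta$ so small that replacing $f$ by $f_\delta$ changes each of the seven integrals by a factor between $1-1/N$ and $1+1/N$. Put $g_N=f_\delta/\|f_\delta\|$. The lemma follows from (\ref{eq:expectation}), (\ref{eq:JN}), (\ref{eq:J0}) and (\ref{eq:J1}).
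\end{proof}

\begin{theorem}
\label{thm:angled}
Let $\Gamma$ be an angled graph, let $Y_0\subseteq Y$ be a set of vertices on the boundary of its unbounded face, and let $\cM$ be the set of perfect matchings of $\Gamma-Y_0$. With the weights (\ref{eq:weights}),
$$\sum_{M\in\cM}\prod_{e\in M}\lambda_e\le\exp\Bigg(\frac1\pi\sum_{e\in E(\Gamma)}\Lambda(\theta_e)\Bigg).$$
\end{theorem}

\begin{proof}
Let $N$ be a power of two, and put $Z=\sum_{M\in\cM}U_M$. Let $\Psi$ be the unit vector $\bigotimes_{w\in X}g_{N,w}$, where $g_{N,w}$ is given by Lemma~\ref{lem:test} for the angles at $w$.

Every symmetric operator $A$ satisfies $\langle A\Psi,\Psi\rangle^2\le\|A\Psi\|^2=\langle A^2\Psi,\Psi\rangle$. Apply this to $Z,Z^2,Z^4,\ldots,Z^{N/2}$, and then use Lemma~\ref{lem:frobenius}:
$$\langle Z\Psi,\Psi\rangle^N\le\langle Z^N\Psi,\Psi\rangle=\sum_{M\in\cM}\langle U_M^N\Psi,\Psi\rangle.$$
By (\ref{eq:weyl}) we have $U(\xi)^N=U(N\xi)$, so this reads
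$$\Bigg(\sum_{M\in\cM}\prod_{w\in X}\big\langle U(\xi_{M(w)})g_{N,w},g_{N,w}\big\rangle\Bigg)^N\le\sum_{M\in\cM}\prod_{w\in X}\big\langle U(N\xi_{M(w)})g_{N,w},g_{N,w}\big\rangle.$$
All the factors are positive. Take $N$th roots and let $N\to\infty$, with $\Gamma$ fixed. By Lemma~\ref{lem:test}, the lower limit of the left-hand side is at least $\sum_M\prod_{e\in M}\lambda_e$. The right-hand side is at most $|\cM|^{1/N}\exp\big(\sum_e\Lambda(\theta_e)/\pi+o(1)\big)$, and $|\cM|^{1/N}\le1+o(1)$.
\end{proof}

We now return to triangulations.

\begin{theorem}
\label{thm:upper}
Let $\cG$ be a face 2-coloured spherical triangulation, not necessarily simple, with $t\ge2$ faces of each colour and vertex colour classes $R$, $C$ and $S$. Its canonical group satisfies
$$\ln|\cC|\le\frac{t-1}\pi\vol\left(\pi\frac{|R|-1}{t-1},\ \pi\frac{|C|-1}{t-1},\ \pi\frac{|S|-1}{t-1}\right)\le(t-1)\ln\beta.$$
\end{theorem}

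\begin{proof}
Put $n=t-1$ and $n_I=|I|-1$, so that $n_R+n_C+n_S=n$. Apply Theorem~\ref{thm:angled} to $\Gamma(\cG)$ with angles $\theta_R,\theta_C,\theta_S$. Each $M\in\cM$ has exactly $n_I$ edges that end in $I$, so all the matchings have the same weight. With Lemma~\ref{lem:matchings} this gives
$$|\cC|\prod_{I\in\{R,C,S\}}(\sin\theta_I)^{\,n_I-n\theta_I/\pi}\le\exp\Big(\frac n\pi\vol(\theta_R,\theta_C,\theta_S)\Big).$$
Let $\theta_I\to\pi n_I/n$ for each $I$. The product tends to $1$, even if some limiting angle is $0$ or $\pi$, because $y\ln y\to0$ as $y\to0$. This proves the first inequality. The second holds because the maximum of $\vol$ is $\pi\ln\beta$.
\end{proof}

Combining Theorem~\ref{thm:upper} with Sections~\ref{sec:bitrades} and~\ref{sec:digraphs}, and in particular with (\ref{eq:dissection}), gives the following.

\begin{corollary}
\label{cor:applications}
Let $t\ge2$.
\begin{enumerate}[(i)]
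\item A directed Eulerian spherical embedding with $t$ arcs has at most $\beta^{t-1}$ spanning arborescences with any given root.
\item Each partial latin square of a spherical latin bitrade of size $t$ embeds in an abelian group of order at most $\beta^{t-1}$.
\item If an equilateral triangle of side $n$ is dissected into $t$ equilateral triangles whose sides are integers with greatest common divisor $1$, then $t\ge1+\ln n/\ln\beta>3.095\ln n$.
\end{enumerate}
\end{corollary}

Call a vertex of $\cG$ \textit{irregular} if its degree is not six. Applying Theorem~\ref{thm:angled} to a modification of $\Gamma(\cG)$ shows that each irregular vertex costs a constant factor.

\begin{theorem}
\label{thm:stability}
Let $\cG$ be a simple face 2-coloured spherical triangulation with $t\ge2$ faces of each colour and $\sigma$ irregular vertices. Then
$$|\cC|\le\left(3/\beta^4\right)^{\sigma/36}\beta^{t-1}\le0.995^{\,\sigma}\beta^{t-1}.$$
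\end{theorem}

\begin{proof}
All degrees are even and at least four, and $\sum_v(6-\deg v)=12$. If $n_4$ vertices have degree four, then $2n_4\ge12+2(\sigma-n_4)$, and so $n_4\ge3+\sigma/2$. Hence some colour class contains $k\ge n_4/3-1\ge\sigma/6$ vertices of degree four that are not in $Y_0$. In $\Gamma(\cG)$ these $k$ vertices have degree two, and no two of them have a common neighbour.

Give every edge of $\Gamma(\cG)$ the value $\theta_e=\pi/3$, so that every weight is $1$. Let $v$ be one of the $k$ vertices, with neighbours $w_1$ and $w_2$. Four further edges leave the path $w_1vw_2$. In cyclic order, let them be $e_1,e_2$ at $w_1$ and $e_3,e_4$ at $w_2$. Replace the path by a path $w_1'vw_2'$, with $e_2,e_3$ attached to $w_1'$ and $e_4,e_1$ attached to $w_2'$. Put $\theta_e=2\pi/3$ on the two edges at $v$, and $\theta_e=\pi/6$ on $e_1,\ldots,e_4$.

Both before and after the change, the total angles in the sectors $e_1e_2$, $e_2e_3$, $e_3e_4$, $e_4e_1$ are $\pi/3$, $2\pi/3$, $\pi/3$, $2\pi/3$. So the new graph is again an angled graph. In either graph a perfect matching uses exactly one of $e_1,\ldots,e_4$, and this edge determines which edge it uses at $v$. The perfect matchings of the two graphs are therefore in bijection.

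The new weights are $3^{1/6}$ on the edges at $v$ and $3^{-1/3}$ on $e_1,\ldots,e_4$. Thus the weight of every matching is multiplied by $3^{-1/6}$. By (\ref{eq:duplication}), each of $w_1'$ and $w_2'$ contributes $\beta^{2/3}$, instead of $\beta$, to the bound of Theorem~\ref{thm:angled}.

Make this change at all $k$ vertices. Lemma~\ref{lem:matchings} and Theorem~\ref{thm:angled} give $3^{-k/6}|\cC|\le\beta^{t-1-2k/3}$, that is, $|\cC|\le(3/\beta^4)^{k/6}\beta^{t-1}$. Finally, $3/\beta^4<0.824$ and $0.824^{1/36}<0.995$.
\end{proof}

\section{The lower bound}
\label{sec:lower}

The lower bound $(27/2)^{1/8}$ stated in \cite{McC} exceeds $\beta$, so we first explain why it fails. It rests on \cite[Lemma 4.1]{McC}. There a new vertex is inserted in a face of $D_R$ and joined in both directions to each vertex of the face. When the face has size four and its vertices have out-degree two, it is asserted that the number of arborescences grows by a factor of at least $27/2$. The proof reroutes arcs of an arborescence through the new vertex, but this can create a directed cycle.

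The assertion already fails for the starting digraph used in \cite{McC}, a directed 4-cycle joined in both directions to a fifth vertex. Take that vertex as the root, and let $\Pi$ be the permutation matrix of the cycle and $I_4$ the identity matrix. There are $\det(2I_4-\Pi)=15$ arborescences before the insertion. Afterwards there are $\det(3I_4-\Pi)\cdot(4-4/2)=160$, and $160<15\cdot27/2$.

We obtain the correct lower bound from triangulations that look like the triangular lattice near most of their vertices. The method, counting closed walks, is that of Lyons \cite{Lyo} for spanning trees of undirected graphs. We need a tail estimate that holds for Eulerian digraphs.

Let $P$ be the matrix of transition probabilities of the simple random walk on $D_R$, with the row and column of the root deleted. Let $\Delta$ be the diagonal matrix of the corresponding out-degrees $d_v$, so that $P=\Delta^{-1}(\Delta-L')$. As $D_R$ is strongly connected, $P$ has spectral radius less than $1$. So (\ref{eq:laplacian}) gives
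\begin{equation}
\label{eq:walks}
\ln|\cC|=\sum_{v\ne\text{root}}\ln d_v-\sum_{k\ge1}\frac{\tr P^k}k.
\end{equation}

\begin{lemma}
\label{lem:tail}
For every integer $K\ge1$ we have $\displaystyle\sum_{k>K}\frac{\tr P^k}k\le\frac{6t}{\sqrt K}$.
\end{lemma}

\begin{proof}
Let $a>0$ and let $v$ be a vertex other than the root. Let $\phi$ be column $v$ of $(L'+a\Delta)^{-1}$, extended by $0$ at the root. Put $E=\phi^TL'\phi$ and $Q=\phi^T\Delta\phi$, so that $\phi(v)=E+aQ$. Since $D_R$ is Eulerian, $2E$ is the sum of $(\phi(u)-\phi(u'))^2$ over all arcs $uu'$.

Sum $\phi(u)^2-\phi(u')^2$ along a path from $v$ to the root. The Cauchy--Schwarz inequality gives
$$\phi(v)^2\le\sqrt{2E}\,\sqrt{4Q}\le\sqrt{2/a}\,(E+aQ)=\sqrt{2/a}\;\phi(v).$$
Hence $\phi(v)\le\sqrt{2/a}$. Multiplying by $d_v$ and summing over $v$, we obtain
$$\sum_{k\ge0}\frac{\tr P^k}{(1+a)^{k+1}}=\tr\big((L'+a\Delta)^{-1}\Delta\big)\le t\sqrt{2/a}.$$
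Integrating over $0<a<1/K$ gives
$$\sum_{k\ge1}\frac{\tr P^k}k\Big(1-(1+1/K)^{-k}\Big)\le2t\sqrt{2/K}.$$
The bracket is at least $1/2$ when $k>K$, and $4\sqrt2<6$.
\end{proof}

Let $\bT$ be the tiling of the plane by unit equilateral triangles, with its face 2-colouring and vertex 3-colouring. The digraph $D_R(\bT)$ is the Cayley digraph of $\bZ^2$ with steps $(1,0)$, $(0,1)$ and $(-1,-1)$. Let $\pi_k$ be the probability that the simple random walk on it is at its starting point after $k$ steps.

\begin{lemma}
\label{lem:lattice}
We have $\displaystyle\ln3-\sum_{k\ge1}\frac{\pi_k}k=3\ln\beta$.
\end{lemma}

\begin{proof}
Let $\chi=(x+y+1/xy)/3$. Then $\pi_k$ is the mean of $\chi^k$ over the torus $|x|=|y|=1$. For $0<\rho<1$ it follows that $-\sum_k\rho^k\pi_k/k$ is the mean of $\ln|1-\rho\chi|$. Since $|1-\chi|/2\le|1-\rho\chi|\le2$, we may let $\rho\to1$. So the left-hand side of the lemma is the mean of $\ln|3-x-y-1/xy|$.

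The substitution $x=\alpha^2/\gamma$, $y=\gamma^2/\alpha$ preserves means over the torus. It turns $|3-x-y-1/xy|$ into
$$|1+\alpha^3+\gamma^3-3\alpha\gamma|=\prod_{\nu^3=1}|1+\nu\alpha+\nu^2\gamma|.$$
By Smyth's formula, the logarithm of each of the three factors has mean $\ln\beta$.
\end{proof}

Let $B_r$ be the hexagon in $\bT$ spanned by the vertices at graph distance at most $r$ from a fixed vertex $0$. Regard the faces of $\cG$ as unit equilateral triangles. A vertex $v$ of $\cG$ is \textit{$r$-regular} if every vertex at graph distance at most $r$ from $v$ has degree six. In this case $\cG$ can be unfolded about $v$: there is a local isometry $\psi_v$ from $B_r$ to $\cG$ that sends $0$ to $v$ and faces to faces. We colour $\bT$ so that $\psi_v$ preserves the colours of faces and vertices.

Call $v$ \textit{$r$-flat} if it is $r$-regular and $\psi_v$ is injective on $B_r$. A sequence of triangulations \textit{converges locally to $\bT$} if, for each fixed $r$, the proportion of $r$-flat vertices tends to $1$.

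\begin{theorem}
\label{thm:extremal}
Consider a sequence of simple face 2-coloured spherical triangulations in which the number $t$ of faces of each colour tends to infinity. Then $|\cC|^{1/t}\to\beta$ if and only if the sequence converges locally to $\bT$.
\end{theorem}

\begin{proof}
Each of the two conditions implies that the number $\sigma$ of irregular vertices is $o(t)$; for the first condition this is Theorem~\ref{thm:stability}. So assume that $\sigma=o(t)$.

The degrees of the irregular vertices sum to $6\sigma-12=o(t)$. Since $\sum_{v\in R}d_v=t$, it follows that $|R|=t/3+o(t)$, and that the first sum in (\ref{eq:walks}) is $(t/3)\ln3+o(t)$. It also follows that, for fixed $r$, all but $o(t)$ vertices are $r$-regular.

Fix $K$. Call $v\in R$ \textit{good} if it is $(2K+2)$-regular and its graph distance from the root exceeds $2K+2$. All but $o(t)$ vertices of $R$ are good. The ends of an arc of $D_R$ are at graph distance at most two in $\cG$. So, if $v$ is good and $k\le K$, then $\psi_v$ maps the $3^k$ walks of length $k$ from $0$ in $D_R(\bT)$ bijectively onto the walks of length $k$ from $v$ in $D_R$. Each of the latter has probability $3^{-k}$ and avoids the root. Closed walks map to closed walks, so
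$$\eta_K(v):=\sum_{k=1}^K\frac{P^k(v,v)-\pi_k}k\ge0,$$
with equality if $v$ is $(2K+2)$-flat. Also $\eta_K(v)\le K$. By (\ref{eq:walks}) and Lemmas~\ref{lem:tail} and~\ref{lem:lattice},
\begin{equation}
\label{eq:expansion}
\frac{\ln|\cC|}t=\ln\beta-\frac1t\sum_{v\text{ good}}\eta_K(v)+\epsilon+o(1),\qquad|\epsilon|\le\frac6{\sqrt K}+\frac13\sum_{k>K}\frac{\pi_k}k.
\end{equation}
The bound on $|\epsilon|$ is independent of $t$ and tends to $0$ as $K\to\infty$.

If the sequence converges locally to $\bT$, then the sum over good vertices is $o(t)$ for each $K$. Hence $|\cC|^{1/t}\to\beta$.

Suppose instead that it does not. Every vertex is in $R$ or adjacent to $R$, and a neighbour of an $(r+1)$-flat vertex is $r$-flat. So there are $r\ge1$, $c>0$ and a subsequence along which at least $ct$ vertices of $R$ are not $r$-flat. Take $K\ge r$, and let $v$ be such a vertex that is also good.

We have $\psi_v(x)=\psi_v(y)$ for two distinct points $x,y\in B_r$. There is then a colour-preserving symmetry $\tau$ of $\bT$ with $\tau(x)=y$ and $\psi_v\circ\tau=\psi_v$ near $x$. The segment from $x$ to $0$ and its image under $\tau$ both lie in $B_{2r}$, and the identity of local isometries $\psi_v\circ\tau=\psi_v$ persists along the segment. Hence $\psi_v(\tau(0))=v$. Moreover $\tau(0)\ne0$, since $\psi_v$ is injective near $0$ and $\tau$ is not the identity.

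As $D_R(\bT)$ is strongly connected, it has a walk from $0$ to $\tau(0)$ whose length is at most some $k_0$ depending only on $r$. This walk is not closed, but its image is. So $\eta_K(v)\ge3^{-k_0}/k_0$ whenever $K\ge k_0$. Taking $K$ large in (\ref{eq:expansion}), we find that $\limsup|\cC|^{1/t}<\beta$ along the subsequence.
\end{proof}

\begin{theorem}
\label{thm:limit}
Let $m_t$ be the maximal order of the canonical group of a simple face 2-coloured spherical triangulation with $t$ faces of each colour. Then $m_t\le\beta^{t-1}$, and
$$\lim_{t\to\infty}(m_t)^{1/t}=\beta=\exp\left(\frac{3\Lambda(\pi/3)}\pi\right).$$
\end{theorem}

\begin{proof}
The inequality is part of Theorem~\ref{thm:upper}. By Theorem~\ref{thm:extremal}, it remains to find simple triangulations, one for each large $t$, that converge locally to $\bT$.

Two simple triangulations, with $t_1$ and $t_2$ faces of each colour, can be \textit{glued}: delete a white face from one and a black face from the other, and identify the two boundaries. The result is simple and has $t_1+t_2-1$ faces of each colour. For even $j\ge4$, the bipyramid over a $j$-gon has $j$ faces of each colour. Gluing an octahedron to it gives $j+3$. So a simple triangulation exists for every $j\ge6$.

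Given a large $t$, let $k$ be the largest integer with $4k^2\le t-5$. Subdivide each face of the octahedron into $k^2$ triangles in the standard way. All degrees are even, so this is a simple face 2-colourable triangulation, and it has $4k^2$ faces of each colour. Glue to it a simple triangulation with $j=t-4k^2+1$ faces of each colour; here $6\le j=O(\sqrt t)$. The result has $t$ faces of each colour.

For fixed $r$, a vertex is $r$-flat unless it belongs to the second piece, or lies within distance $r+1$ of the deleted face or of an edge of the original octahedron. There are $O(\sqrt t)$ such vertices.
\end{proof}

By Theorem~\ref{thm:limit}, the constant $\beta$ in Corollary~\ref{cor:applications}(i) is best possible. We have not shown that the constant in Corollary~\ref{cor:applications}(iii) is best possible. That would require nearly extremal triangulations whose canonical groups are close to cyclic.

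\begin{thebibliography}{99}

\bibitem{AK} J.~E. Andersen and R. Kashaev, A TQFT from quantum Teichm\"uller theory, \textit{Comm. Math. Phys.} \textbf{330} (2014), 887--934.

\bibitem{BM} S.~R. Blackburn and T.~A. McCourt, Triangulations of the sphere, bitrades and abelian groups, \textit{Combinatorica} \textbf{34} (2014), 527--546.

\bibitem{CL} N.~J. Cavenagh and P. Lison\v{e}k, Planar Eulerian triangulations are equivalent to spherical Latin bitrades, \textit{J. Combin. Theory Ser. A} \textbf{115} (2008), 193--197.

\bibitem{CW} N.~J. Cavenagh and I.~M. Wanless, Latin trades in groups defined on planar triangulations, \textit{J. Algebraic Combin.} \textbf{30} (2009), 323--347.

\bibitem{CKP} H. Cohn, R. Kenyon and J. Propp, A variational principle for domino tilings, \textit{J. Amer. Math. Soc.} \textbf{14} (2001), 297--346.

\bibitem{DKOPT} D.~C. Douglas, R. Kenyon, N. Ovenhouse, S. Panitch and S. Tata, A quantum $N$-dimer model, arXiv:2510.07543.

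\bibitem{Dra} A. Dr\'apal, Hamming distances of groups and quasi-groups, \textit{Discrete Math.} \textbf{235} (2001), 189--197.

\bibitem{DHK} A. Dr\'apal, C. H\"am\"al\"ainen and V. Kala, Latin bitrades, dissections of equilateral triangles, and abelian groups, \textit{J. Combin. Des.} \textbf{18} (2010), 1--24.

\bibitem{DK} A. Dr\'apal and T. Kepka, On a distance of groups and latin squares, \textit{Comment. Math. Univ. Carolin.} \textbf{30} (1989), 621--626.

\bibitem{Fad} L.~D. Faddeev, Discrete Heisenberg--Weyl group and modular group, \textit{Lett. Math. Phys.} \textbf{34} (1995), 249--254.

\bibitem{GK} A.~B. Goncharov and R. Kenyon, Dimers and cluster integrable systems, \textit{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{46} (2013), 747--813.

\bibitem{GW} T. Grubman and I.~M. Wanless, Growth rate of canonical and minimal group embeddings of spherical latin trades, \textit{J. Combin. Theory Ser. A} \textbf{123} (2014), 57--72.

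\bibitem{KM} T. K\'alm\'an and H. Murakami, Root polytopes, parking functions, and the HOMFLY polynomial, \textit{Quantum Topol.} \textbf{8} (2017), 205--248.

\bibitem{Ken} R. Kenyon, The Laplacian and Dirac operators on critical planar graphs, \textit{Invent. Math.} \textbf{150} (2002), 409--439.

\bibitem{KS} R. Kenyon and S. Sheffield, Dimers, tilings and trees, \textit{J. Combin. Theory Ser. B} \textbf{92} (2004), 295--317.

\bibitem{Lyo} R. Lyons, Asymptotic enumeration of spanning trees, \textit{Combin. Probab. Comput.} \textbf{14} (2005), 491--522.

\bibitem{McC} T.~A. McCourt, Growth rates of groups associated with face 2-coloured triangulations and directed Eulerian digraphs on the sphere, arXiv:1408.2984.

\bibitem{Mil} J. Milnor, Hyperbolic geometry: the first 150 years, \textit{Bull. Amer. Math. Soc.} \textbf{6} (1982), 9--24.

\bibitem{PW} B. Parshall and J.-P. Wang, Quantum linear groups, \textit{Mem. Amer. Math. Soc.} \textbf{89} (1991), no.~439.

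\bibitem{Smy} C.~J. Smyth, On measures of polynomials in several variables, \textit{Bull. Austral. Math. Soc.} \textbf{23} (1981), 49--63.

\bibitem{Sza} M. Szabados, Distances of group tables and latin squares via equilateral triangle dissections, \textit{J. Combin. Theory Ser. A} \textbf{123} (2014), 1--7.

\bibitem{Tutte} W.~T. Tutte, The dissection of equilateral triangles into equilateral triangles, \textit{Proc. Cambridge Philos. Soc.} \textbf{44} (1948), 463--482.

\bibitem{Zag} D. Zagier, The dilogarithm function, in \textit{Frontiers in Number Theory, Physics, and Geometry II}, Springer, 2007, 3--65.

\end{thebibliography}

\end{document}
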